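\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{On irreducible polynomials of even degree with non-symmetric Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_n(H)$ be the number of monic irreducible integer polynomials of degree $n$ and height at most $H$ whose Galois group is not $S_n$. In 2026, Ben-Porath deduced from the uniform Bombieri--Lang theorem that $E_n(H)\ll_n H^{\lceil n/2\rceil+1}$ for $n\geq 6$. With the same Diophantine input, we prove that $E_n(H)\sim c_nH^{n/2}\log H$ for every even $n\geq 24$, with an explicit constant $c_n>0$. The main step is the bound $O_n(H^{(4n+20)/9})$ for the number of polynomials with Galois group $A_n$.
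\end{abstract}
\maketitle

\section{Introduction}
For a polynomial $f$, let $\|f\|$ be the largest absolute value of its coefficients. Van der Waerden \cite{vdW36} showed that almost all monic $f\in\Z[x]$ of degree $n$ with $\|f\|\leq H$ have Galois group $G_f=S_n$, and raised the problem of counting the exceptions. For $n\geq 3$, the reducible exceptions number $\asymp_n H^{n-1}$, and Bhargava \cite{Bha25} proved that all the exceptions together number $O_n(H^{n-1})$. What remains is to find the size of
\[
E_n(H)=\#\{f\in\Z[x]\text{ monic and irreducible}:\ \deg f=n,\ \|f\|\leq H,\ G_f\neq S_n\}.
\]
Its order of magnitude is known for $n=3,4$ (see \cite[Section 1.1]{BP26}) and, to our knowledge, for no larger $n$. The obstacle is the number $N_{A_n}(H)$ of these polynomials with $G_f=A_n$.

Recently, Ben-Porath \cite[Theorem 1.2]{BP26} used the uniform Bombieri--Lang theorem of Alp\"oge et al.\ to prove that
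\[
E_n(H)\ll_n H^{\lceil n/2\rceil+1}\qquad(n\geq 6).
\]
He also reports a formal proof of the exponent $\lceil n/2\rceil+\varepsilon$ for $n\geq 8$. For even $n$, the polynomials $g(x^2)$ show that $E_n(H)\gg_n H^{n/2}$. These bounds do not determine the order of $E_n(H)$, nor whether the alternating group contributes to its main term.

In this paper we answer both questions for every even $n\geq 24$. Let $\mathcal{P}\cong\R^{n/2}$ be the space of real polynomials of degree less than $n/2$, and put
\begin{equation}\label{eq:const}
v_n=\frac{\vol\{(p,q)\in\mathcal{P}^2:\ 1\leq\|p\|<2,\ \|pq\|\leq 1\}}{\log 2},
\qquad c_n=\frac{v_n}{2}\sum_{D}D^{-n/4},
\end{equation}
where $D$ runs over the discriminants of real quadratic fields.

\begin{thm}\label{thm:main}
Let $n\geq 24$ be even. Then, as $H\to\infty$,
\[
E_n(H)\sim c_nH^{n/2}\log H.
\]
\end{thm}

The proof uses the uniform Bombieri--Lang theorem through two results of \cite{BP26}, quoted below as Theorems \ref{thm:prim} and \ref{thm:BL}. According to \cite[Remark 2.17]{BP26}, the proof of that theorem is at present available only as a Lean formalization. We take it as given and have not checked it. Theorems \ref{thm:imprim} and \ref{thm:geom} and Proposition \ref{prop:lines} do not depend on it. We do not determine the order of $E_n(H)$ for odd $n\geq 5$, or for even $n$ with $6\leq n\leq 22$.

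\section{Outline of the proof}
Throughout, $H\geq 3$, and implied constants may depend on $n$. The Galois group of an irreducible polynomial is either imprimitive or primitive. The main term comes from the first case, and the difficulty lies in the second.

\subsection{The imprimitive case}
Let $e\mid n$ with $1<e<n$. We write $J_{n,e}(H)$ for the number of monic irreducible $f\in\Z[x]$ of degree $n$ with $\|f\|\leq H$ such that $\Q[x]/(f)$ has a subfield of degree $e$. The group $G_f$ is imprimitive exactly when $f$ is counted for some such $e$. Elementary lattice point arguments give the following.

\begin{thm}\label{thm:imprim}
Let $n\geq 24$ be even. Then $J_{n,2}(H)\sim c_nH^{n/2}\log H$, and $J_{n,e}(H)\ll H^{n/2}$ for every divisor $e$ of $n$ with $2<e<n$.
\end{thm}

\subsection{The primitive case}
All the primitive groups other than $A_n$ and $S_n$ are covered by a result of Ben-Porath.

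\begin{thm}[{\cite[Theorem 1.3]{BP26}}]\label{thm:prim}
Let $n\geq 3$, and let $G\leq S_n$ be primitive with $G\neq A_n,S_n$. There are $O(H^7)$ monic $f\in\Z[x]$ of degree $n$ with $\|f\|\leq H$ and $G_f=G$.
\end{thm}

For the alternating group, let
\[
\kappa_n=\left\lfloor\frac{4n+20}{9}\right\rfloor,
\]
which is the least integer greater than $(4n+11)/9$.

\begin{thm}\label{thm:An}
For every $n\geq 8$ we have $N_{A_n}(H)\ll H^{\kappa_n}$.
\end{thm}

If $n\geq 24$ is even, then $(4n+11)/9<n/2$, and so $\kappa_n\leq n/2$. The three theorems above then give
\begin{equation}\label{eq:reduction}
E_n(H)=J_{n,2}(H)+O(H^{n/2})\sim c_nH^{n/2}\log H,
\end{equation}
which is Theorem \ref{thm:main}.

To prove Theorem \ref{thm:An} we follow the strategy of \cite{BP26}. On each subvariety of the double cover $y^2=\Disc(f)$, we fix the values of enough linear forms in the coefficients of $f$ to obtain slices of general type. Each form costs a factor $H$. The linear family $g(x^2)$, with $g(0)$ suitably fixed, shows that about $n/2$ forms can be necessary. Our saving comes from the fact that only subvarieties with monodromy group exactly $A_n$ matter.

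We identify $\PP^n$ with the space of nonzero binary forms of degree $n$ up to scalars. The monic polynomials form the complement $\A^n$ of the hyperplane at infinity.

\begin{thm}\label{thm:geom}
Let $n\geq 8$. Let $Y$ be a smooth irreducible complex projective variety of dimension $r$, and let $\phi:Y\to\PP^n$ be a morphism which is generically finite onto its image. Assume that the corresponding binary form over $\C(Y)$ is square-free with Galois group $A_n$. If
\[
\frac{4n+11}{9}<j<r,
\]
then the preimage under $\phi$ of a general linear subspace of codimension $j$ is of general type.
\end{thm}

If this failed, bend-and-break would produce a large family of lines through a general point of $\phi(Y)$, along each of which the discriminant is a square. The main point is to rule out such families.

\begin{defin}
A complex binary form is \emph{asymmetric} if it is square-free and any three of its quadratic factors which are pairwise coprime are linearly independent. A line in $\PP^n$ is \emph{even} if the restriction of the discriminant to it is a nonzero square. Equivalently, its general member is square-free and the monodromy group of the roots lies in $A_n$.
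\end{defin}

\begin{prop}\label{prop:lines}
Let $f$ be an asymmetric binary form of degree $n\geq 4$. Then the variety of even lines through $f$ has dimension at most $(n-1)/3$.
\end{prop}

The hypothesis is needed, since the family $g(x^2)$ contains about $n/2$ dimensions of even lines through each of its general members. To prove the proposition, we view a tangent space to the variety of even lines as a linear system on $\PP^1$. Evenness forces the square of this linear system to be small, and Castelnuovo's lemma then bounds its dimension.

\section{Previous results}
The table lists some estimates for $E_n(H)$. The entries marked $\dagger$ are quoted from the account in \cite[Section 1.1]{BP26}. The last column shows which results use a form of the Bombieri--Lang theorem.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|c|}
\hline
\textbf{Source} & $E_n(H)$ & \textbf{Degree} & \textbf{B--L}\\ \hline
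Gallagher \cite{Gal73} & $\ll H^{n-1/2}\log H$ & $n\geq 3$ & no\\ \hline
Dietmann \cite{Die13} & $\ll H^{n-2+\sqrt2+\varepsilon}$ & $n\geq 3$ & no\\ \hline
Chow--Dietmann \cite{CD20} & $=o(H^{n-1})$ & $n=3,4$ & no\\ \hline
Bhargava \cite{Bha25} & $\ll H^{n-1}$ & $n\geq 3$ & no\\ \hline
Anderson et al.$^\dagger$ & $\ll H^{n-1-1/440}$ & $n\geq 40$ & no\\ \hline
Entin$^\dagger$ & $\ll H^{n-3/2}\log H$ & $n\geq 5$ & yes\\ \hline
Ben-Porath \cite{BP26} & $\ll H^{\lceil n/2\rceil+1}$ & $n\geq 6$ & yes\\ \hline
Ben-Porath \cite{BP26}, formal proof & $\ll H^{\lceil n/2\rceil+\varepsilon}$ & $n\geq 8$ & yes\\ \hline
\end{tabular}
\end{center}

The same account records $E_3(H)\asymp H(\log H)^3$, due to Wang and Xiao, and $E_4(H)\asymp H^2(\log H)^2$, due to Entin.

Bary-Soroker, Ben-Porath and Matei \cite{BBM24} proved that $N_{A_n}(H)\gg H^{n/4}$ for $n\geq 4$. Ben-Porath conjectures that the exponent $n/4$ is correct up to an additive constant \cite[Conjecture 1.5]{BP26}, and notes that this would make the imprimitive groups dominant for large even $n$. Theorem \ref{thm:An} does not reach that conjecture, but it establishes this consequence of it.

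The bound $J_{n,e}(H)\ll H^{e+n/e-1+\varepsilon}$ is \cite[Theorem 1.6]{BBM24}, and the order of magnitude of $J_{n,e}(H)$ is announced in \cite[Theorem 1.4]{BP26}. We prove the estimates that we need. The count of $J_{n,2}(H)$ is a count of quadratic integral points, of the kind studied by Widmer \cite{Wid16} for the Weil height. Even lines go back to Mestre \cite{Mes90}, who constructed one through the general form of each odd degree.

\subsection{Two consequences}
The first consequence describes a typical exception.

\begin{cor}
Let $n\geq 24$ be even, and let $F$ be a real quadratic field of discriminant $D_F$. Among the polynomials counted by $E_n(H)$, the proportion which are reducible over $F$ tends to $D_F^{-n/4}/\sum_DD^{-n/4}$.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:main} with \eqref{eq:fixedF} below.
\end{proof}

It was conjectured in \cite{BBM24} that $N_{A_n}(H)\ll H^{n/2+\varepsilon}$. For large $n$ this holds, and the exponent is not sharp.

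\begin{cor}
We have $N_{A_n}(H)\ll H^{n/2}$ for $n\geq 32$, and $N_{A_n}(H)\ll H^{(n-1)/2}$ for $n\geq 41$.
\end{cor}
\begin{proof}
The number $(4n+11)/9$ is less than $n/2$ if $n>22$, less than $(n-1)/2$ if $n>31$, and less than $n/2-1$ if $n>40$. Now apply Theorem \ref{thm:An}, according to the parity of $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
By \eqref{eq:reduction}, we have to prove Theorems \ref{thm:imprim} and \ref{thm:An}. In this section we do so assuming Theorem \ref{thm:geom}, which is proved in Section \ref{sec:geom}.

\subsection{Some lemmas}
Let $M$ denote the Mahler measure of a polynomial or of an algebraic integer. For complex polynomials of bounded degree one has $\|g\|\asymp M(g)$, and hence
\begin{equation}\label{eq:mult}
\|g_1g_2\|\asymp\|g_1\|\,\|g_2\|.
\end{equation}
It also follows that there are $O(X^e)$ algebraic integers $\gamma$ of degree $e$ with $M(\gamma)\leq X$.

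Let $F$ be a number field of degree at most $n$. Let $R=(R_\sigma)$ be a vector of positive numbers indexed by the embeddings $\sigma:F\to\C$, with $R_{\bar\sigma}=R_\sigma$. We put
\[
\cB(R)=\{\alpha\in\cO_F:\ |\sigma\alpha|\leq R_\sigma\text{ for all }\sigma\},\qquad |R|=\prod_\sigma R_\sigma.
\]

\begin{lem}\label{lem:box}
If $R'_\sigma\leq R_\sigma$ for all $\sigma$, then $\#\cB(R)\ll(|R|/|R'|)\,\#\cB(R')$. Moreover, $\#\cB(R)\ll 1+|R|$. Both bounds are uniform in $F$.
\end{lem}
\begin{proof}
Cut the region $|\sigma\alpha|\leq R_\sigma$ of $F\otimes\R$ into $O(|R|/|R'|)$ cells, each of diameter at most $R'_\sigma$ in the coordinate $\sigma$. Two integers in one cell differ by an element of $\cB(R')$. This gives the first bound. The second follows, because $\cB(R')=\{0\}$ when $|R'|<1$.
\end{proof}

Let $\mathcal{A}_e(X)$ be the set of algebraic integers $\gamma$ of degree $e$ with $M(\gamma)\leq X$ and $|\sigma\gamma|\geq 1$ for all $\sigma$. For such $\gamma$, let $\nu(\gamma)=\#\cB((|\sigma\gamma|)_\sigma)$, computed in $\Q(\gamma)$. By Lemma \ref{lem:box} we have $\nu(\gamma)\ll X$.

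\begin{lem}\label{lem:J}
Let $e\mid n$ with $1<e<n$. For a suitable constant $C_1=C_1(n)$,
\[
J_{n,e}(H)\ll\sum_{\gamma\in\mathcal{A}_e(C_1H)}\nu(\gamma)^{n/e-1}\ll H^{e+n/e-1}.
\]
\end{lem}
\begin{proof}
Let $f$ be counted by $J_{n,e}(H)$, let $\theta$ be a root, and let $F\subset\Q(\theta)$ have degree $e$. The minimal polynomial $g$ of $\theta$ over $F$ lies in $\cO_F[x]$. We have $f=\prod_\sigma\sigma g$, and the factors are distinct.

Choose an integer $t=O(1)$, at distance at least $1$ from every root of $f$, such that the numbers $\sigma g(t)$ are distinct. Then $\gamma=g(t)$ generates $F$, and
\[
|\sigma\gamma|\geq 1,\qquad|\sigma\gamma|\asymp M(\sigma g)\asymp\|\sigma g\|,\qquad M(\gamma)=|f(t)|\ll H.
\]
By Lemma \ref{lem:box}, each coefficient of $g$ has $O(\nu(\gamma))$ possible values once $\gamma$ is given. Finally, $g$ is determined by $t$, $\gamma$ and the coefficients of $x,\ldots,x^{n/e-1}$.
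\end{proof}

For $e=n/2$ we need to save one more power of $H$.

\begin{lem}\label{lem:nu}
Let $m\geq 6$ be fixed. Then $\sum_{\gamma\in\mathcal{A}_m(X)}\nu(\gamma)\ll X^m$ for $X\geq 3$.
\end{lem}
\begin{proof}
Lemma \ref{lem:J}, applied in degree $m$, shows that there are $O(X^{m/2+1})$ numbers $\gamma$ for which $\Q(\gamma)$ has a subfield other than $\Q$ and itself. They contribute $O(X^{m/2+2})$, and we discard them. We sort the others by the powers of two $A,T\geq 1$ for which
\[
A\leq\min_\sigma|\sigma\gamma|<2A,\qquad T\leq\nu(\gamma)<2T.
\]
Let $C_2$ be a large constant.

The $i$-th elementary symmetric function of the conjugates of $\gamma$ is $O(X/A^{m-i})$, and $X/A^{m-i}\geq 1$. Hence each $A$ occurs for $O(X^mA^{-m(m-1)/2})$ numbers $\gamma$. Summing over $A$, we see that the terms with $T\leq C_2A^3$ contribute $O(X^m)$.

Now suppose that $T>C_2A^3$. Put $R'_\sigma=|\sigma\gamma|^s$, where $s\in[0,1]$ is chosen so that $|R'|=\max(1,M(\gamma)T^{-1/2})$. By Lemma \ref{lem:box} we have $\#\cB(R')\gg T^{1/2}$. At most $5A\leq 5T^{1/3}$ elements of $\cB(R')$ are rational. So, if $C_2$ is large enough, $\cB(R')$ contains an irrational $\delta$. Then $\Q(\delta)=\Q(\gamma)$. Since $T\ll X$, we also have $M(\delta)\leq|R'|\ll XT^{-1/2}$.

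Fix $T$ and $\delta$. The ratios $|\sigma\gamma|/\max(1,|\sigma\delta|)$ are at least $1$, and their product is at most $X/M(\delta)$. The number of choices for their dyadic ranges is therefore $\ll\log^m(2X/M(\delta))\ll X/M(\delta)$. If $\gamma_0$ realizes one such choice, then every $\gamma$ realizing it lies in $\cB((2|\sigma\gamma_0|)_\sigma)$, which has $O(T)$ elements. So the contribution of the given $T$ is
\[
\ll T^2\sum_{M(\delta)\ll XT^{-1/2}}\frac{X}{M(\delta)}\ll X^mT^{2-(m-1)/2}.
\]
As $m\geq 6$, the sum over the powers of two $T$ converges.
\end{proof}

\subsection{Quadratic subfields: proof of Theorem \ref{thm:imprim}}
Put $m=n/2$. If $3\leq e\leq n/3$, Lemma \ref{lem:J} gives $J_{n,e}(H)\ll H^{n/3+2}\leq H^m$. Lemmas \ref{lem:J} and \ref{lem:nu} give $J_{n,m}(H)\ll H^m$. It remains to treat $e=2$.

Let $F$ be a quadratic field with discriminant $D$ and embeddings $\sigma_1,\sigma_2$. Let $\cG_F(H)$ be the set of monic $g\in\cO_F[x]\setminus\Z[x]$ of degree $m$ such that $f=\sigma_1g\cdot\sigma_2g$ satisfies $\|f\|\leq H$.

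\subsubsection{A uniform bound}
By \eqref{eq:mult}, all the coefficients of $g$ lie in a box $\cB(R)$ with $|R|\ll H$. If $D<0$, a single box suffices. If $D>0$, we use one box for each of the $O(\log H)$ dyadic ranges of $\|\sigma_1g\|$. A box which occurs contains $1$ and an irrational number. A symmetric convex plane region containing two independent lattice vectors contains $O(\text{area}/\text{covolume})$ lattice points. Hence $\#\cB(R)\ll H|D|^{-1/2}$, and
\begin{equation}\label{eq:unif}
\#\cG_F(H)\ll
\begin{cases}
|D|^{-m/2}H^m&\text{if }D<0,\\
D^{-m/2}H^m\log H&\text{if }D>0.
\end{cases}
\end{equation}
In particular, the imaginary quadratic fields contribute $O(H^m)$ in total.

\subsubsection{A fixed real field}
In this paragraph the error terms may depend on $F$. Write $\sigma_1g=x^m+p$ and $\sigma_2g=x^m+q$. As $g$ runs over the monic polynomials of degree $m$ in $\cO_F[x]$, the pair $(p,q)$ runs over a lattice $\Lambda\subset\mathcal{P}^2$ of covolume $D^{m/2}$.

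Take a unit of $F$ with conjugates $\eta>1$ and $\eta^{-1}$. The map $(p,q)\mapsto(\eta p,\eta^{-1}q)$ preserves both $\Lambda$ and the product $pq$. So the number of points of $\Lambda$ in
\[
\Omega(A,X)=\{(p,q):\ A\leq\|p\|<\eta A,\ \|pq\|\leq X\}
\]
is a number of orbits, and does not depend on $A>0$. We have $\Omega(\sqrt X,X)=\sqrt X\,\Omega(1,1)$, and $\Omega(1,1)$ is bounded and semialgebraic. Its volume is $v_n\log\eta$, because all the maps $(p,q)\mapsto(\lambda p,\lambda^{-1}q)$ preserve volume. Therefore, uniformly in $A$,
\begin{equation}\label{eq:shell}
\#(\Lambda\cap\Omega(A,X))\sim v_n(\log\eta)D^{-m/2}X^m\qquad(X\to\infty).
\end{equation}

The $g\in\cG_F(H)$ with $\|p\|\notin[\log H,H/\log H]$ lie in $O(\log\log H)$ of the boxes above, so they number $o(H^m\log H)$. Suppose that $\|p\|$ lies in this interval, and that $\|f\|\leq H$ or $\|pq\|\leq H$. Then $\|q\|\ll H/\log H$ by \eqref{eq:mult}. Since $f=x^n+x^m(p+q)+pq$, we get $\|f\|=\|pq\|+O(H/\log H)$.

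Up to one incomplete range, the interval splits into $(1+o(1))\log H/\log\eta$ ranges $[A,\eta A)$. We apply \eqref{eq:shell} to each of them with $X=H\pm O(H/\log H)$. After discarding the $O(H^{m/2})$ polynomials $g\in\Z[x]$, we obtain
\[
\#\cG_F(H)\sim v_nD^{-m/2}H^m\log H.
\]

By Lemma \ref{lem:box} and a dyadic decomposition, there are $O(X^d\log 2X)$ monic $h\in\cO_F[x]$ of degree $d$ with $\|\sigma_1h\cdot\sigma_2h\|\leq X$. It follows from \eqref{eq:mult} that $O(H^{m-1}\log^3H)$ elements of $\cG_F(H)$ are reducible over $F$. For the other elements, $f$ is irreducible over $\Q$. Conversely, an irreducible $f$ such that $F$ embeds in $\Q[x]/(f)$ arises from exactly two polynomials $g$. Writing $J_F(H)$ for the number of these $f$ with $\|f\|\leq H$, we conclude that
\begin{equation}\label{eq:fixedF}
J_F(H)\sim\frac{v_n}{2}D^{-n/4}H^{n/2}\log H.
\end{equation}

\subsubsection{Summing over the fields}
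The field $\Q[x]/(f)$ has $O(1)$ quadratic subfields, and if it has two of them, then it has a quartic subfield. Hence
\[
J_{n,2}(H)=\sum_FJ_F(H)+O(H^m).
\]
Theorem \ref{thm:imprim} now follows from \eqref{eq:unif}, \eqref{eq:fixedF} and dominated convergence.\qed

\subsection{Slicing: proof of Theorem \ref{thm:An}}
We use the uniform Bombieri--Lang theorem in the following form.

\begin{thm}[{\cite[Proposition 3.6]{BP26}}]\label{thm:BL}
Let $X$ be a geometrically irreducible affine variety over $\Q$, and let $\pi:X\to\A^n$ be a finite morphism over $\Q$. Let $1\leq k<\dim X$, and let $\psi:X\to\A^k$ be a dominant map given by integral linear forms in the coordinates of $\pi$. Assume that the geometric generic fibre of $\psi$ is irreducible and of general type. Then there is a proper closed subset $E\subset X$, defined over $\Q$, such that the number of rational points of $\psi^{-1}(b)\setminus E$ is bounded uniformly in $b\in\Z^k$.
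\end{thm}

Let $\mathcal{V}\subset\A^n\times\A^1$ be the variety $y^2=\Disc(f)$, and let $\pi$ be its finite projection to $\A^n$. Let $\mathcal{S}\subset\mathcal{V}(\Q)$ be the set of points with $f\in\Z[x]$ and $G_f=A_n$, and put $\kappa=\kappa_n$. We claim that every closed subset $X\subset\mathcal{V}$ defined over $\Q$ contains $O_X(H^\kappa)$ points of $\mathcal{S}$ with $\|f\|\leq H$. The case $X=\mathcal{V}$ is Theorem \ref{thm:An}.

We argue by induction on $r=\dim X$. Passing to the components of the closure of $X\cap\mathcal{S}$, we may assume that $X$ is geometrically irreducible and that $X\cap\mathcal{S}$ is dense in $X$. If $r\leq\kappa$, the trivial bound $O_X(H^r)$ for the integral points of $\pi(X)$ suffices. So let $r>\kappa$. By induction, we may ignore any proper closed subset of $X$.

Let $X^\circ$ be the set of smooth points of $X$ with $y\neq 0$. The orderings $(\alpha_1,\ldots,\alpha_n)$ of the roots with $\prod_{i<i'}(\alpha_i-\alpha_{i'})=y$ form an \'etale $A_n$-torsor over $X^\circ$. It is connected, because its fibre over a point of $\mathcal{S}$ is connected. Its geometric monodromy group is thus a normal subgroup of $A_n$, and so is either trivial or $A_n$.

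Suppose that it is trivial. Then the torsor splits over some number field, which contains the roots of $f$ for every $(f,y)\in X^\circ(\Q)$. For points of $\mathcal{S}$, a root of $f$ therefore generates one of finitely many fields of degree $n$. It has Mahler measure $O(H)$, so it lies in one of $O(\log^nH)$ boxes $\cB(R)$ with $|R|\ll H$. Lemma \ref{lem:box} gives $O_X(H\log^nH)$ points, which is enough.

Suppose that it is $A_n$. Let $Y$ be a smooth projective model of $X_\C$ on which $\pi$ extends to a morphism $\phi:Y\to\PP^n$. Theorem \ref{thm:geom} applies with $j=\kappa$. Rational tuples are Zariski dense among all $\kappa$-tuples of hyperplanes. So we can choose integral linear forms $\ell_1,\ldots,\ell_\kappa$ such that, for general $b\in\C^\kappa$, the hyperplanes $\ell_i=b_i$ cut out an irreducible variety of general type and of dimension $r-\kappa$ in $Y$. We may also require this variety to meet a fixed dense open set $X'$ common to $X_\C$ and $Y$.

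The map $\psi=(\ell_1,\ldots,\ell_\kappa)\circ\pi$ is then dominant. For general $b$, the set $\psi^{-1}(b)\setminus X'$ has dimension less than $r-\kappa$, so it contains no component of $\psi^{-1}(b)$. Thus the general fibre of $\psi$ is irreducible and of general type, and so is the geometric generic fibre. Since $\psi$ takes $O_X(H^\kappa)$ values at the points being counted, Theorem \ref{thm:BL} completes the induction.\qed

\section{The geometry of square discriminants}\label{sec:geom}
We now prove Proposition \ref{prop:lines} and Theorem \ref{thm:geom}. All varieties in this section are complex.

\subsection{Even lines: proof of Proposition \ref{prop:lines}}
We recall a classical fact, which combines the general position theorem with Castelnuovo's lemma.

\begin{lem}[{\cite[Chapter III, Sections 1--2]{ACGH85}}]\label{lem:cast}
Let $C\subset\PP^s$ be an irreducible nondegenerate curve of degree $m$, where $s\geq 2$. A general hyperplane section of $C$ consists of $m$ points which impose at least $\min(m,2s-1)$ independent conditions on quadrics.
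\end{lem}

For a divisor $P$ on $\PP^1$, let $\cL(P)$ be its Riemann--Roch space. Let $\Sigma$ be an irreducible component of the variety of even lines through $f$, and put $u=\dim\Sigma+2$. We must show that
\begin{equation}\label{eq:goal}
u\leq\frac{n+5}{3}.
\end{equation}
Since $n\geq 4$, we may assume that $u\geq 4$.

\subsubsection{From lines to rational functions}
The form $f$ has finitely many divisors up to scalars. After replacing $\Sigma$ by a dense open subset, we may therefore assume that $b=\gcd(f,g)$ is the same for all the lines $\langle f,g\rangle\in\Sigma$. Let $P$ be the divisor of zeros of $f/b$. It is reduced, of degree $m\leq n$. The set
\[
S=\{g/f:\ \langle f,g\rangle\in\Sigma\}\subset\cL(P)
\]
is an irreducible variety of dimension $u$. It is stable under the maps $\varphi\mapsto\lambda\varphi+\mu$ with $\lambda\neq 0$, and each $\varphi\in S$ has polar divisor exactly $P$.

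For $\varphi\in S$ and $t\in\C$, let
\[
Z_t=\sum_{\varphi(c)=t}(e_c-1)\,c,
\]
where $e_c$ is the ramification index of $\varphi$ at $c$. The poles of $\varphi$ are simple. So $Z=\sum_tZ_t$ is the whole ramification divisor. It has degree $2m-2$ and is disjoint from $P$.

The roots of $g-tf$ are the roots of $b$ together with the points of $\varphi^{-1}(t)$. A small loop around $t$ thus permutes them with sign $(-1)^{\deg Z_t}$. As the line is even, every $\deg Z_t$ is even. Consequently,
\begin{equation}\label{eq:values}
\#\{t:\ Z_t\neq 0\}\leq m-1.
\end{equation}

\subsubsection{The tangent space has a small square}
Choose a smooth point $\varphi\in S$ at which the number of distinct critical points and the number of distinct critical values are both maximal. Let $U\subset\cL(P)$ be the tangent space to $S$ at $\varphi$. It has dimension $u$, and it contains $1$ and $\varphi$.

We claim that every $\xi\in U$ is constant on each of the subschemes $Z_t$. Choose the coordinate $x$ so that all the critical points of $\varphi$ are finite. Take a holomorphic arc $\varphi_\tau$ in $S$ with $\varphi_0=\varphi$ and with derivative $\xi$ at $\tau=0$. By the maximality in the choice of $\varphi$, no critical point splits for small $\tau$, and critical points with equal values keep equal values. So, near a point $c$ of $Z_t$,
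\[
\varphi_\tau(x)=t(\tau)+(x-c(\tau))^{e_c}w(\tau,x),
\]
where $t(\tau)$, $c(\tau)$ and $w$ are holomorphic, and $t(\tau)$ is the same for all the points of $Z_t$. Differentiating at $\tau=0$ gives
\[
\xi(x)=t'(0)+O\bigl((x-c)^{e_c-1}\bigr),
\]
which proves the claim.

Let $U^2\subset\cL(2P)$ be the span of the products of two elements of $U$. Its elements are again constant on each $Z_t$. Those for which all these constants vanish lie in $\cL(2P-Z)$. This space has dimension $3$, because $\deg(2P-Z)=2$. By \eqref{eq:values},
\begin{equation}\label{eq:square}
\dim U^2\leq m+2.
\end{equation}

\subsubsection{Conclusion}
Since $1,\varphi\in U$, the linear system $U\subset\cL(P)$ has no base point. It defines a morphism from $\PP^1$ onto a nondegenerate curve $C\subset\PP^{u-1}$. Let $d$ be the degree of this morphism. Then
\[
\deg C=m/d\geq u-1.
\]

If $d\geq 3$, then $u\leq m/3+1$, and \eqref{eq:goal} holds.

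If $d=2$, the morphism factors through a map $\PP^1\to\PP^1$ of degree two. The reduced divisor $P$ is the pullback of a hyperplane, so it is a union of $m/2\geq u-1\geq 3$ fibres of this map. These fibres are the zero sets of pairwise coprime quadratic factors of $f$ which lie in one pencil. This is impossible, because $f$ is asymmetric.

If $d=1$, let $\xi_0\in U$ be general. Viewed as sections of $\cO(2P)$, the elements of $\xi_0U\subset U^2$ vanish on the hyperplane section of $C$ defined by $\xi_0$. Lemma \ref{lem:cast} therefore gives
\[
\dim U^2\geq u+\min(m,2u-3).
\]
By \eqref{eq:square} and $u\geq 4$, the minimum cannot be $m$. Hence $3u-3\leq m+2$, which gives \eqref{eq:goal}.\qed

\subsection{Two consequences of alternating monodromy}
From now on, $Y$, $\phi$, $r$ and $n$ are as in Theorem \ref{thm:geom}. Let $\alpha_1,\ldots,\alpha_n$ be the roots of the form over $\C(Y)$ in a splitting field. Since $A_n$ is transitive, none of them is $\infty$. So $\phi(Y)$ is not contained in the hyperplane at infinity. Let $L$ be the pullback of that hyperplane. It is a big and base-point-free divisor.

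\begin{lem}\label{lem:asym}
For general $y\in Y$, the form $\phi(y)$ is asymmetric.
\end{lem}
\begin{proof}
Put
\[
\Theta(z_1,\ldots,z_6)=\det\begin{pmatrix}1&z_1+z_2&z_1z_2\\1&z_3+z_4&z_3z_4\\1&z_5+z_6&z_5z_6\end{pmatrix}.
\]
It suffices to show that $\Theta$ is nonzero at every $6$-tuple of distinct roots $\alpha_i$. As $n\geq 8$, the group $A_n$ is $6$-transitive. So if $\Theta$ vanishes at one such tuple, it vanishes at all of them. The polynomial $\Theta(\alpha_1,\ldots,\alpha_5,z)$ has degree at most one in $z$, and would then vanish at $\alpha_6$ and $\alpha_7$. Hence it would vanish at $z=\alpha_1$. But
\[
(x-\alpha_1)(x-\alpha_2),\qquad(x-\alpha_1)(x-\alpha_5),\qquad(x-\alpha_3)(x-\alpha_4)
\]
are linearly independent, as one sees by first evaluating a relation at $x=\alpha_1$.
\end{proof}

The next bound, and the idea of proving it by contracting the volume form, are due to Ben-Porath \cite[Section 1]{BP26}. We include a proof.

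\begin{lem}\label{lem:form}
The divisor $K_Y+(n-r+2)L$ is linearly equivalent to an effective divisor.
\end{lem}
\begin{proof}
Let $\rho:W\to Y$ be the normalization of $Y$ in the splitting field. The map $(\PP^1)^n\to\PP^n$ which sends roots to forms is finite. So the roots define an $A_n$-equivariant morphism $\lambda:W\to(\PP^1)^n$ lying over $\phi$. Let $x_1,\ldots,x_n$ be the coordinates on $(\PP^1)^n$, and put $B=\sum_i\{x_i=\infty\}$. Then $\lambda^*B=\rho^*L$.

For $z\in\C$, consider the symmetric vector field
\[
\vartheta_z=\sum_{i=1}^n\prod_{i'\neq i}(z-x_{i'})\,\frac{\partial}{\partial x_i}.
\]
Let $s=n-r$, and let $\omega$ be the $r$-form obtained by contracting $dx_1\wedge\cdots\wedge dx_n$ with $\vartheta_{z_1},\ldots,\vartheta_{z_s}$. It is $A_n$-invariant. Its coefficients have degree at most $s$ in each $x_i$, so its poles are bounded by $(s+2)B$.

Take a general point $w\in W$. There is a set $I$ of $r$ indices such that $\bigwedge_{i\in I}d\alpha_i$ is nonzero at $w$. Let $z_1,\ldots,z_s$ be the numbers $\alpha_i(w)$ with $i\notin I$. At $\lambda(w)$, the field $\vartheta_{\alpha_i(w)}$ is a nonzero multiple of $\partial/\partial x_i$. Hence $\lambda^*\omega\neq 0$.

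By invariance, $\lambda^*\omega=\rho^*\omega_Y$ for a nonzero rational $r$-form $\omega_Y$ on $Y$. Let $E$ be a prime divisor of $Y$, and let $E'$ be a prime divisor above it, with ramification index $e$. Then
\[
e\ord_E(\omega_Y)+e-1=\ord_{E'}(\lambda^*\omega)\geq-(s+2)e\ord_E(L).
\]
So the integer $\ord_E(\omega_Y)+(s+2)\ord_E(L)$ exceeds $-1$, and is therefore nonnegative.
\end{proof}

\subsection{Rational curves}
Let $T$ be a smooth irreducible projective variety. We use three results about curves on $T$.

\begin{thm}[{\cite[Theorem 0.2]{BDPP13}}]\label{thm:BDPP}
If a $\Q$-divisor $N$ on $T$ is not pseudo-effective, then there is a family of irreducible curves $C$, covering a dense open subset of $T$, with $N\cdot C<0$.
\end{thm}

The second is the sharp form of bend-and-break, due to Jovinelly, Lehmann and Riedl. The classical bound of Miyaoka and Mori has $2\dim T$ in place of $\dim T+1$, and would not be enough here.

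\begin{thm}[{\cite{JLR25}}]\label{thm:JLR}
Let $N$ be a nef divisor on $T$, and let $C\subset T$ be an irreducible curve with $K_T\cdot C<0$. Through every point of $C$ there is a rational curve $\Gamma$ with
\[
N\cdot\Gamma\leq(\dim T+1)\,\frac{N\cdot C}{-K_T\cdot C}.
\]
\end{thm}

\begin{lem}[{\cite[II.1.7 and II.3.11]{Kol96}}]\label{lem:kollar}
Let $h:\PP^1\to T$ be the normalization of a rational curve $\Gamma$, and put $y=h(0)$.
\begin{itemize}
\item[$i)$] The space of morphisms $\PP^1\to T$ which send $0$ to $y$ has dimension at least $-K_T\cdot\Gamma$ at $h$.
\item[$ii)$] If $y$ lies outside a certain countable union of proper closed subsets of $T$, then $\Gamma$ is free. In particular, $-K_T\cdot\Gamma\geq 2$.
\end{itemize}
\end{lem}

For $k<r$, let $Y_k$ be the intersection of the preimages in $Y$ of $k$ general hyperplanes. By Bertini's theorem, it is smooth and irreducible of dimension $r-k$, and $L|_{Y_k}$ is big. By adjunction,
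\begin{equation}\label{eq:adj}
K_{Y_k}=(K_Y+kL)|_{Y_k}.
\end{equation}

\begin{prop}\label{prop:pseff}
Let $(n-1)/3<k<r$. Then $K_{Y_k}+\frac{r-k+1}{2}L$ is pseudo-effective on $Y_k$.
\end{prop}
\begin{proof}
Suppose not. By Theorem \ref{thm:BDPP}, a very general point $y\in Y_k$ lies on an irreducible curve $C\subset Y_k$ with
\[
-K_{Y_k}\cdot C>\frac{r-k+1}{2}\,L\cdot C\geq 0.
\]
Since $Y_k$ is general, we may assume that $\phi$ is quasi-finite near $y$, that $f=\phi(y)$ lies in $\A^n$, and, by Lemma \ref{lem:asym}, that $f$ is asymmetric.

Theorem \ref{thm:JLR} gives a rational curve $\Gamma\subset Y_k$ through $y$ with $L\cdot\Gamma<2$. As $\phi$ contracts no curve through $y$, we have $L\cdot\Gamma=1$. By Lemma \ref{lem:kollar}$(ii)$ on $Y_k$ and by \eqref{eq:adj},
\[
-K_Y\cdot\Gamma=-K_{Y_k}\cdot\Gamma+k\geq k+2.
\]

We now deform $\Gamma$ inside $Y$. Lemma \ref{lem:kollar}$(i)$ gives a family, of dimension at least $k+2$, of morphisms $h:\PP^1\to Y$ with $h(0)=y$ and $\deg h^*L=1$. For each of them, $\phi\circ h$ is an isomorphism onto a line through $f$. This line is even. Indeed, the discriminant of the monic polynomial over $\C(Y)$ has a square root in $\C(Y)$. This square root is regular and nonzero at $y$, so it can be pulled back by $h$.

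Since $\phi$ is quasi-finite near $y$, only finitely many curves through $y$ map onto a given line. Each has a two-dimensional family of parametrizations with $h(0)=y$. So the even lines through $f$ form a variety of dimension at least $k>(n-1)/3$. This contradicts Proposition \ref{prop:lines}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:geom}}
A big divisor is $\Q$-linearly equivalent to an ample divisor plus an effective one, so it stays big on a general slice. Moreover, the sum of a pseudo-effective divisor and a big one is big.

Suppose first that $j>n-r+2$. By Lemma \ref{lem:form}, the divisor $K_Y+jL$ is big. Hence $K_{Y_j}$ is big by \eqref{eq:adj}.

Suppose now that $r\leq n+2-j$. Put $k=\lfloor(n+2)/3\rfloor$, so that $(n-1)/3<k<j$. We have
\[
2(j-k)-(r-k+1)=2j-r-k-1\geq 3j-n-3-k\geq 3j-\frac{4n+11}{3}>0.
\]
By Proposition \ref{prop:pseff}, the divisor $K_{Y_k}+(j-k)L$ is big on $Y_k$. Cutting $Y_k$ by $j-k$ further general hyperplanes, we find again that $K_{Y_j}$ is big.

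Finally, the slices $Y_j$ form a smooth projective family over a dense open set of $j$-tuples of hyperplanes. Plurigenera are constant in such a family \cite{Siu02}. So every member of the family is of general type.\qed

\end{document}
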